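# Oscillons with Arbitrary Group Velocity in a Periodically Forced System

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oscillons are time-periodic structures, localized in space, that occur in parametrically driven media such as the Faraday wave experiment. Alnahdi, Niesen and Rucklidge described them by formal asymptotics in a model PDE with non-zero preferred wavenumber. They assumed a small group velocity and obtained a formula valid close to onset. We remove these restrictions and prove that the oscillons exist. For weak damping and order-one group velocity, the steady amplitude equations are integrable. If the cubic term is destabilizing, this gives an even and an odd oscillon of the PDE, with explicit envelope, for all but finitely many scaled forcing strengths below onset. If it is stabilizing, no oscillon exists in this range. For small group velocity, we justify the steady coupled forced complex Ginzburg–Landau equations and construct oscillons that are exponentially stable to perturbations of the same parity. Close to onset, we prove a sech formula that needs no smallness of the damping, detuning, forcing or group velocity.

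## 1. Introduction

A medium that is driven periodically in time can support a patch of oscillation in a quiescent background. Such oscillons have been seen in vibrated granular layers [23] and in Faraday wave experiments [14]. Much of their theory is set in the forced complex Ginzburg–Landau (FCGL) equation; see [5] for a review. Burke, Yochelis and Knobloch [7] classified its localized solutions. McQuighan and Sandstede proved the existence of radial ones [17] and announced a reduction to this equation for forced reaction–diffusion systems [18]. A single FCGL equation is appropriate at zero wavenumber [3], whereas Faraday waves have non-zero wavenumber and travel in both directions.

Alnahdi, Niesen and Rucklidge [2] studied non-zero wavenumber in a simplified form of the model of Rucklidge and Silber [22],

$$U_t=(\mu+i\omega)U+(\alpha+i\beta)U_{xx}+(\gamma+i\delta)U_{xxxx}+C|U|^2U+iF\cos(2t)\operatorname{Re}U, \tag{1.1}$$

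where $U$ and $C$ are complex, the other parameters are real, and $\gamma<0$. They reduced (1.1) formally to two coupled FCGL equations, of the type used by Riecke [21]. They computed even oscillons numerically and derived a sech approximation near onset. Their reduction needs the group velocity to be as small as the amplitude. They noted that this is doubtful for fluids and left order-one group velocity as an open problem. A direct formal reduction near onset is given in [1], and localized states of the Zhang–Viñals equations are studied in [9]. We know of no earlier proof that (1.1) has an oscillon.

Our main aim is to solve the problem with order-one group velocity. The envelopes then obey first-order transport equations, which are well known [6, 10, 16]. We find all their steady localized solutions below onset by a quadrature that, to our knowledge, is new. It uses Stokes variables, a standard tool for two-mode problems [24].

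We pass from envelopes to exact solutions by a reduction in Fourier space, in the spirit of the treatment of gap solitons by Pelinovsky and Schneider [20]. The use of reflection symmetry to obtain a pair of localized solutions is familiar from Iooss and Pérouème [13]. The same reduction gives stable oscillons when the group velocity is small. These continue the parametrically driven Schrödinger soliton of [4, 19], and one step of our stability proof follows Hu and Shen [12].

We begin by stating the results. We then derive the amplitude equations with error bounds, and apply them in turn to order-one group velocity, to small group velocity, and to the neighbourhood of onset.

## 2. Results for the model PDE

By an *oscillon* we mean a smooth non-zero solution of (1.1) on the line that satisfies $U(x,t+\pi)=-U(x,t)$ and decays exponentially as $|x|\to\infty$. Subscripts $r$ and $i$ denote real and imaginary parts, and $c$ denotes positive constants. Without forcing, the mode $e^{ikx}$ has growth rate

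$$\sigma(k)=\mu+i\omega-(\alpha+i\beta)k^2+(\gamma+i\delta)k^4 .$$

**Weak damping.** As in [2], we fix $\alpha<0$, $\rho<0$, $\Gamma>0$, $\beta$, $\nu$ and $C$, and set

$$\gamma=\tfrac12\alpha,\quad \mu=\tfrac12\alpha+\epsilon^2\rho,\quad \delta=\tfrac12\beta+\tfrac14v,\quad \omega=1+\tfrac12\beta-\tfrac14v+\epsilon^2\nu,\quad F=4\epsilon^2\Gamma .$$

Then $v=\sigma_i'(1)$ is the group velocity, and

$$z(k):=\sigma(k)-i=\epsilon^2(\rho+i\nu)+\tfrac12(\alpha+i\beta)(k^2-1)^2+\tfrac14iv(k^4-1). \tag{2.1}$$

The slow scales are $X=\ell x$ and $T=\epsilon^2t$, and we write $\zeta(q)$ for the limit of $z(1+\ell q)/\epsilon^2$. There are two cases.

| | Group velocity | $\ell$ | $\zeta(q)$ |
|---|---|---|---|
| Case I | $v\ne0$ fixed | $\epsilon^2$ | $\rho+i\nu+ivq$ |
| Case II | $v=\epsilon v_g$ | $\epsilon$ | $\rho+i\nu+iv_gq+2(\alpha+i\beta)q^2$ |

With $D=-i\partial_X$, the amplitude equations are

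$$\begin{aligned}A_T&=\zeta(D)A+C(|A|^2+2|B|^2)A+i\Gamma\bar B,\\ B_T&=\zeta(-D)B+C(2|A|^2+|B|^2)B+i\Gamma\bar A.\end{aligned} \tag{2.2}$$

In Case II these are the coupled FCGL equations of [2]. Onset is at $\Gamma_c=\min_q|\zeta(q)|$, which equals $|\rho|$ in Case I.

We call $(A,B)$ *symmetric* if $B(X)=A(-X)$. A steady symmetric localized solution is *nondegenerate* if the linearization of (2.2) about it, restricted to decaying symmetric perturbations, does not have the eigenvalue zero. It is *spectrally stable* if this linearization has no eigenvalue $\Lambda$ with $\operatorname{Re}\Lambda\ge0$.

Our oscillons have the form

$$U=\epsilon\left(A(\ell x)e^{i(x+\vartheta)}+A(-\ell x)e^{-i(x+\vartheta)}\right)e^{it}+O(\epsilon\ell), \tag{2.3}$$

uniformly in $x$ and $t$. The one with $\vartheta=0$ is even in $x$, and the one with $\vartheta=\pi/2$ is odd.

**Order-one group velocity.** Define

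$$S(s)=|\rho|\,\frac{1-e^{-2C_rs}}{C_r},\qquad Z(s)=i\Gamma\,\frac{e^{Cs}-1}{C},\qquad G(s)=\frac{\Gamma S(s)}{2|Z(s)|}. \tag{2.4}$$

The function $G$ does not depend on $\Gamma$. If $C_r>0$, then $G(0)=|\rho|$ and $G(s)\to0$ as $s\to\infty$. For $0<\Gamma<|\rho|$, let $s_*$ be the smallest positive root of $G(s)=\Gamma$. We call $\Gamma$ *exceptional* if $G'(s_*)=0$.

**Theorem 2.1.** *Consider Case I.*

*(a) If $C_r>0$, there are only finitely many exceptional values. For every other $\Gamma\in(0,|\rho|)$ and all small $\epsilon$, equation (1.1) has an even and an odd oscillon of the form (2.3), with error $O(\epsilon^3)$. The envelope is given in terms of an even function $s(X)\in(0,s_*]$ by*

$$\begin{gathered}|X|=|v|\int_{s}^{s_*}\frac{ds'}{\sqrt{S(s')^2-4|Z(s')|^2}},\qquad 2|A|^2=S(s)+v\,s_X,\\ v(\arg A)_X=-\nu-C_i\left(2S-|A|^2\right)-\frac{\Gamma Z_r}{|A|^2},\qquad A(0)^2=Z(s_*).\end{gathered} \tag{2.5}$$

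*(b) If $C_r<0$, $\Gamma<|\rho|$ and $\epsilon$ is small, every solution of (1.1) with initial data in $H^1(\mathbb R)$ decays exponentially in $L^2$. In particular, there is no oscillon of any amplitude.*

*(c) If $\Gamma>|\rho|$ and $\epsilon$ is small, the zero solution is linearly unstable.*

**Small group velocity.** In Case II, a stabilizing cubic term no longer rules out oscillons below onset.

**Theorem 2.2.** *Consider Case II with $\Gamma<\Gamma_c$.*

*(a) For small $\epsilon$, each nondegenerate steady symmetric localized solution of (2.2) gives an even and an odd oscillon of the form (2.3). If it is spectrally stable, each oscillon is exponentially stable in $H^1(\mathbb R)$ to perturbations of its own parity.*

*(b) Suppose that $\beta>0$, $C_i<0$, $\nu_0:=\nu-v_g^2/(8\beta)>0$, and $\Gamma^2=\rho^2+\eta^2$ with $0<\eta\le\nu_0/31$. If $|\alpha|$ and $|C_r|$ are small enough, there is a spectrally stable solution*

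$$A=\sqrt{\frac{2(\nu_0+\eta)}{3|C_i|}}\operatorname{sech}\left(\sqrt{\frac{\nu_0+\eta}{2\beta}}\,X\right)e^{i(q_0X+\psi)}+O(|\alpha|+|C_r|), \tag{2.6}$$

*where $q_0=-v_g/(4\beta)$ and $i\Gamma e^{-2i\psi}=|\rho|+i\eta$.*

**Close to onset.** We now drop the weak damping scaling. Linear modes $f(t)\cos kx$ satisfy

$$f_t=\sigma(k)f+iF\cos(2t)\operatorname{Re}f. \tag{2.7}$$

Suppose that at $F=F_c$ this equation has a non-zero solution with $f(t+\pi)=-f(t)$ for $k=k_c>0$ and for no other $k\geq0$, and that $\sigma_r(k_c)<0$. Normalize $f$ by $\langle|f|^2\rangle=1$, where the brackets denote the time average. Let $\lambda(k,F)$ be the Floquet exponent that vanishes at $(k_c,F_c)$.

**Theorem 2.3.** *Suppose that $\lambda_k=0$, $\lambda_{kk}<0$ and $\lambda_F>0$ at $(k_c,F_c)$, and that*

$$g:=C_r+C_i\,\frac{\big\langle|f(t)|^2\operatorname{Re}\big(f(t)f(-t)\big)\big\rangle}{\operatorname{Im}\big(f(0)^2\big)}>0 .$$

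*Then for $F$ slightly below $F_c$, equation (1.1) has an even and an odd oscillon*

$$U=\sqrt{\frac{8\lambda_F(F_c-F)}{3g}}\operatorname{sech}\left(\sqrt{\frac{2\lambda_F(F_c-F)}{|\lambda_{kk}|}}\,x\right)\cos(k_cx+\vartheta)f(t)+O(F_c-F). \tag{2.8}$$

## 3. Derivation of the amplitude equations

Let $\mathcal Y$ be the space of pairs $h=(h_1,h_2)$ of complex functions of $t$ with $h(t+\pi)=-h(t)$. Its norm is the sum of the moduli of all Fourier coefficients. Put $Jh=(\bar h_2,\bar h_1)$. In terms of $V=(U,\bar U)$, we seek solutions of

$$L(-i\partial_x)V=N(V),\qquad V=JV, \tag{3.1}$$

where

$$L(k)=\partial_t-\begin{pmatrix}\sigma(k)&0\\0&\overline{\sigma(k)}\end{pmatrix}-\frac{iF}{2}\cos(2t)\begin{pmatrix}1&1\\-1&-1\end{pmatrix},\qquad N(h)=\begin{pmatrix}Ch_1^2h_2\\ \bar Ch_1h_2^2\end{pmatrix}.$$

Both $L(k)$ and $N$ commute with $J$, and $L$ is even in $k$. We write $N(\cdot,\cdot,\cdot)$ for the symmetric trilinear form associated with $N$.

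### 3.1. Linear theory

In Cases I and II the critical modes are $e_1=(e^{it},0)$ and $e_2=Je_1$. Let $E$ be their span, and let $\Pi$ be the projection that discards all other Fourier modes. On $E$ we have

$$\Pi L(k)\Pi=-\epsilon^2M\big(z(k)/\epsilon^2\big),\qquad M(\zeta)=\begin{pmatrix}\zeta&i\Gamma\\-i\Gamma&\bar\zeta\end{pmatrix}.$$

The eigenvalues of $M(\zeta(q))$ are $\zeta_r\pm(\Gamma^2-\zeta_i^2)^{1/2}$. They have negative real part when $\Gamma<\Gamma_c$. For $\operatorname{Re}\Lambda\ge0$ we can then define

$$K(q,\Lambda)=\big(\Lambda-M(\zeta(q))\big)^{-1}\Pi .$$

**Lemma 3.1.** *Let $\Gamma<\Gamma_c$ and $\operatorname{Re}\Lambda\ge0$, and let $\epsilon$ be small.*

*(i) For $\Lambda$ in a bounded set, $L(k)+\epsilon^2\Lambda$ is invertible and*

$$\sup_{k\ge0}\big\|\epsilon^2(L(k)+\epsilon^2\Lambda)^{-1}-K\big((k-1)/\ell,\Lambda\big)\big\|=O(\ell).$$

*(ii) In Case II there is a $\Lambda_0$, independent of $\epsilon$, such that for $|\Lambda|\ge\Lambda_0$ and $|\operatorname{Im}\Lambda|\le\epsilon^{-2}$ the inverse exists and $\|\epsilon^2(L(k)+\epsilon^2\Lambda)^{-1}\|\le c(|\Lambda|^{-1}+\epsilon^2)$.*

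*Proof.* The forcing term has norm $O(\epsilon^2)$. Without it the operator is diagonal, with entries

$$i(j-1)+\epsilon^2\Lambda-z(k)\quad\text{and}\quad i(j+1)+\epsilon^2\Lambda-\overline{z(k)},\qquad j\text{ odd}.$$

Take $k\geq0$ and fix a small $k_1>0$. If $|k-1|\ge k_1$, all entries have real part at least $c$, so the inverse is bounded. If $|k-1|\le k_1$, the entries for modes outside $E$ have modulus at least $\frac12$.

(i) Let $q=(k-1)/\ell$ and let $d$ be the degree of $\zeta$, so that $\ell^d=\epsilon^2$. We have $\|K(q,\Lambda)\|\le c(1+|q|)^{-d}$. For $|k-1|\ge k_1$ this is $O(\epsilon^2)$, and the claim follows.

For $|k-1|\le k_1$, equation (2.1) gives

$$|z(k)/\epsilon^2-\zeta(q)|\le c\ell(1+|q|)^{d+1}.$$

Since $\ell(1+|q|)\le\ell+k_1$ is small, a Neumann series shows that replacing $\zeta(q)$ by $z(k)/\epsilon^2$ changes $K$ by at most $c\ell(1+|q|)^{1-d}=O(\ell)$. Thus the block on $E$ has an inverse of size $O(\epsilon^{-2})$. The complementary block has a bounded inverse, and the off-diagonal blocks are $O(\epsilon^2)$. Eliminating the complementary block changes the block on $E$ by $O(\epsilon^4)$. The full inverse therefore equals the inverse of the block on $E$ up to $O(1)$.

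(ii) In Case II, (2.1) gives $z_r<0$ and $|z_i|\le c|z_r|$. Hence the two entries for $E$ have modulus at least $c\epsilon^2|\Lambda|$. The unforced inverse satisfies the stated bound, and a Neumann series absorbs the forcing. ∎

### 3.2. Weakly nonlinear theory

Let $\mathcal W$ be the space of functions $p(X)=\int\hat p(q)e^{iqX}dq$ with values in $\mathcal Y$ and finite norm $\int\|\hat p\|\,dq$. Let $\mathcal W^1$ be the corresponding space with weight $1+|q|$. The trilinear form is bounded on both spaces. The norm of $\mathcal W$ dominates the supremum norm, and is unchanged by dilations and by multiplication by $e^{i\xi X}$. Elements of $\mathcal W$ vanish at infinity. We also need the real subspaces

$$\mathcal W_\pm=\{p:\ p(-X)=\pm Jp(X)\},\qquad \mathcal W_-=i\mathcal W_+,\qquad \mathcal W=\mathcal W_+\oplus\mathcal W_- .$$

We look for solutions of (3.1) of the form

$$V=\epsilon\left(e^{ik_0x}p(\ell x)+e^{-ik_0x}Jp(\ell x)\right), \tag{3.2}$$

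which is even for $p\in\mathcal W_+$ and odd for $p\in\mathcal W_-$. Then

$$N(V)=\epsilon^3\sum_{n=\pm1,\pm3}e^{ink_0x}N_n(p),\qquad N_1(p)=3N(p,p,Jp),$$

where each $N_n$ is cubic in $p$ and $Jp$.

**Proposition 3.2.** *Let the linear coefficients of (1.1) depend on $\epsilon$, let $k_0>0$, and let $\ell\to0$ as $\epsilon\to0$. Make the following assumptions.*

1. *The operator $L(k)$ is invertible for all real $k$, and*
$$\sup_{k\ge0}\|\epsilon^2L(k)^{-1}-K((k-k_0)/\ell)\|=O(\ell).$$
*Here $K(q)$ is continuous in $q$, commutes with $J$, has its range in a fixed finite-dimensional space, and satisfies $\|K(q)\|\le c/(1+|q|)$.*
2. *The equation $p=K(D)N_1(p)$ has a non-zero solution $p_0\in\mathcal W_+$, and its linearization at $p_0$ has no kernel in $\mathcal W_+$.*

*Then for small $\epsilon$ there are an even and an odd oscillon of the form (3.2), with $p=p_0+O(\ell)$ and $p=ip_0+O(\ell)$ in $\mathcal W$, respectively.*

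*Proof.* Since $N_1(ip)=iN_1(p)$, the function $ip_0$ satisfies assumption 2 in $\mathcal W_-$. The two constructions are then identical, and we give the even one.

*Step 1: an exact equation for $p$.* Let $K_\epsilon(q)=\epsilon^2L(k_0+\ell q)^{-1}$ when $k_0+\ell q>0$, and $K_\epsilon(q)=0$ otherwise. By assumption 1, $K_\epsilon-K=O(\ell)$ uniformly on $\mathbb R$. Define

$$\mathcal F_\epsilon(p)=p-K_\epsilon(D)\big(N_1(p)+R_\epsilon(p)\big),\qquad R_\epsilon(p)=\sum_{n\ne1}e^{i(n-1)k_0X/\ell}N_n(p).$$

This map preserves $\mathcal W_\pm$. If $\mathcal F_\epsilon(p)=0$, the first term of (3.2) is the part of $L^{-1}N(V)$ with positive wavenumbers. Applying $J$ shows that the second term is the part with negative wavenumbers. Hence $V$ solves (3.1).

*Step 2: the residual.* The inequality $1+|\xi|\le(1+|q+\xi|)(1+|q|)$ gives

$$\|K(D)e^{i\xi X}u\|_{\mathcal W}\le\frac{c}{1+|\xi|}\|u\|_{\mathcal W^1}. \tag{3.3}$$

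The operator $K(D)$ maps $\mathcal W$ into $\mathcal W^1$, so $p_0\in\mathcal W^1$. Each term of $R_\epsilon$ has $|\xi|\ge2k_0/\ell$. Therefore $\mathcal F_\epsilon(p_0)=O(\ell)$.

*Step 3: the derivative.* We have

$$\mathcal F_\epsilon'(p_0)=I-\mathcal T_0-\mathcal T_\epsilon+O(\ell),\qquad \mathcal T_0=K(D)N_1'(p_0),\quad\mathcal T_\epsilon=K(D)R_\epsilon'(p_0).$$

In Fourier variables, $\mathcal T_0$ consists of convolutions with fixed integrable functions, followed by multiplication by $K$. The image of the unit ball takes values in a finite-dimensional space, is equicontinuous in $L^1$, and has uniformly small tails. By the Kolmogorov–Riesz criterion, $\mathcal T_0$ is compact. Assumption 2 then makes $I-\mathcal T_0$ invertible on $\mathcal W_+$. Its inverse equals $I+\mathcal T_0(I-\mathcal T_0)^{-1}$, so it is also bounded in the norm of $\mathcal W^1$.

Put $Q=(I-\mathcal T_0)^{-1}\mathcal T_\epsilon$. This operator is uniformly bounded from $\mathcal W$ to $\mathcal W^1$. By (3.3), it is $O(\ell)$ from $\mathcal W^1$ to $\mathcal W$. Hence $Q^2=O(\ell)$ on $\mathcal W$, and

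$$(I-Q)^{-1}=(I+Q)(I-Q^2)^{-1}$$

is uniformly bounded. So is $\mathcal F_\epsilon'(p_0)^{-1}$.

The second derivative of $\mathcal F_\epsilon$ is uniformly bounded near $p_0$. Consequently $p\mapsto p-\mathcal F_\epsilon'(p_0)^{-1}\mathcal F_\epsilon(p)$ is a contraction of a ball of radius $O(\ell)$ about $p_0$. Its fixed point solves $\mathcal F_\epsilon(p)=0$, and $V\neq0$ because $p_0\ne0$.

*Step 4: regularity and decay.* Now fix $\epsilon$. Since $\gamma<0$, we have $\|L(k)^{-1}\|\le c/(1+k^4)$. Iterating $V=L^{-1}N(V)$ shows that $V$ is smooth in $x$, and the equation then gives smoothness in $t$.

By a Neumann series, $L(k)^{-1}$ extends analytically, with the same bound, to a strip $|\operatorname{Im}k|\le2\kappa$. Its inverse Fourier transform is therefore $O(e^{-2\kappa|x|})$, and $y(x)=\|V(x)\|$ satisfies

$$y(x)\le c\int e^{-2\kappa|x-x'|}y(x')^3dx'.$$

The weights $w_n=\min(e^{\kappa|x|},n)$ obey $w_n(x)\le e^{\kappa|x-x'|}w_n(x')$. Split the integral at a large value of $|x'|$, beyond which $y^2$ is small. This gives $\sup w_ny\le c'+\frac12\sup w_ny$ with $c'$ independent of $n$. Hence $y=O(e^{-\kappa|x|})$. ∎

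In Cases I and II, Lemma 3.1 verifies assumption 1 with $k_0=1$ and $K(q)=K(q,0)$. Put $p=Ae_1+\bar Be_2$. Then

$$N_1(p)=C(|A|^2+2|B|^2)A\,e_1+\bar C(2|A|^2+|B|^2)\bar B\,e_2 ,$$

so (2.2) reads $p_T=M(\zeta(D))p+N_1(p)$. The condition $p\in\mathcal W_+$ says that $(A,B)$ is symmetric. For $\Gamma<\Gamma_c$ the origin is a hyperbolic equilibrium of the steady equations, so localized solutions decay exponentially and belong to $\mathcal W$.

Every nondegenerate steady symmetric localized solution of (2.2) therefore gives two oscillons of the form (2.3). This proves the first assertion of Theorem 2.2(a).

## 4. Properties of the equations with order-one group velocity

From now on we write $r=|\rho|$.

### 4.1. The zero solution

We first prove Theorem 2.1(c). Substituting $\operatorname{Re}f=e^{\sigma_rt}y$ in (2.7) gives the Mathieu equation

$$y''+\sigma_i(\sigma_i+F\cos2t)y=0.$$

Since $v\neq0$, there is a wavenumber $k=1+O(\epsilon^2)$ at which $\sigma_i=1$, and there $\sigma_r=\epsilon^2\rho+O(\epsilon^4)$. At exact resonance the Mathieu equation has the classical growth rate $F/4+O(F^2)$. The mode thus grows at the rate $\epsilon^2(\Gamma-r)+O(\epsilon^4)$, which is positive for $\Gamma>r$.

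For part (b), let $\|\cdot\|$ be the $L^2$ norm and put $\mathcal I=\int U^2dx$. Equation (1.1) gives

$$\frac{d}{dt}\|U\|^2=-2\epsilon^2r\|U\|^2+\alpha\|U+U_{xx}\|^2+2C_r\|U\|_{L^4}^4+2\epsilon^2\Gamma\operatorname{Im}\left(e^{-2it}\mathcal I+e^{2it}\mathcal I\right).$$

The term $e^{2it}\mathcal I$ is non-resonant and can be removed by correcting the energy. Write (1.1) as $U_t=iU+R$, with

$$R=z(-i\partial_x)U+C|U|^2U+iF\cos(2t)\operatorname{Re}U.$$

Then $\frac{d}{dt}(e^{2it}\mathcal I)=4ie^{2it}\mathcal I+2e^{2it}\int UR\,dx$. Since $|\mathcal I|\le\|U\|^2$, the quantity

$$\mathcal E=\|U\|^2+\tfrac12\epsilon^2\Gamma\operatorname{Re}(e^{2it}\mathcal I)$$

satisfies

$$\mathcal E_t\le-2\epsilon^2(r-\Gamma)\|U\|^2+\alpha\|U+U_{xx}\|^2+2C_r\|U\|_{L^4}^4+\epsilon^2\Gamma\left|\int UR\,dx\right|.$$

By (2.1), $|z(k)|\le c\big(\epsilon+\epsilon^{-1}(k^2-1)^2\big)$. The last term is therefore at most

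$$c\left(\epsilon^3\|U\|^2+\epsilon\|U+U_{xx}\|^2+\epsilon^2\|U\|_{L^4}^4\right).$$

For $C_r<0$ and small $\epsilon$, the three negative terms absorb this, leaving $\mathcal E_t\le-\epsilon^2(r-\Gamma)\|U\|^2$. As $\frac12\|U\|^2\le\mathcal E\le2\|U\|^2$, part (b) follows.

### 4.2. Localized solutions

In terms of $Y=X/v$, the steady equations (2.2) in Case I are

$$\begin{aligned}A'&=(r-i\nu)A-C(|A|^2+2|B|^2)A-i\Gamma\bar B,\\ B'&=-(r-i\nu)B+C(2|A|^2+|B|^2)B+i\Gamma\bar A.\end{aligned} \tag{4.1}$$

They are invariant under translations, under $(A,B)\mapsto(Ae^{i\phi},Be^{-i\phi})$, and under $(A,B)(Y)\mapsto(B,A)(-Y)$.

**Proposition 4.1.** *Let $0<\Gamma<r$. System (4.1) has a non-zero solution decaying at both ends if and only if $C_r>0$ and $\Gamma$ is not exceptional. Up to translation and phase, this solution is the symmetric solution (2.5), and it is nondegenerate.*

*Proof.* Introduce the Stokes variables

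$$S=|A|^2+|B|^2,\qquad\Delta=|A|^2-|B|^2,\qquad Z=AB,$$

which satisfy $\Delta^2=S^2-4|Z|^2$. Direct differentiation gives

$$\begin{aligned}S'&=2\Delta(r-C_rS),\\ Z'&=\Delta(CZ+i\Gamma),\\ \Delta'&=2rS-2C_r(S^2+2|Z|^2)-4\Gamma Z_i .\end{aligned} \tag{4.2}$$

The first two equations become linear once the common factor $\Delta$ is absorbed into the independent variable.

*Necessity.* The linearization of (4.1) at the origin, in the variables $(A,\bar B)$, has eigenvalues $-i\nu\pm\sqrt{r^2-\Gamma^2}$. A localized solution therefore decays exponentially, and we can define

$$s(Y)=\int_{-\infty}^Y\Delta\,dY .$$

The first two equations of (4.2) show that $S$ and $Z$ are the functions (2.4) of $s$, understood as limits if $C_r=0$. With $\Phi(s)=S(s)^2-4|Z(s)|^2$, the constraint and the third equation become

$$(s')^2=\Phi(s),\qquad s''=\tfrac12\frac{d\Phi}{ds}. \tag{4.3}$$

The function $S(s)$ is increasing and vanishes at zero. Hence $s>0$, and $s\to0$ at both ends. So $s$ has a positive maximum, at which $\Phi=0$.

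If $C_r\le0$, then $S(s)\ge2rs$ and $|Z(s)|\le\Gamma s$. Thus $\Phi>0$ for all $s>0$, and there is no localized solution.

If $C_r>0$, then $Z(s)\ne0$ for $s>0$ and

$$\Phi=4|Z|^2\left(G^2/\Gamma^2-1\right).$$

The first positive zero of $\Phi$ is therefore $s_*$, and it is simple unless $\Gamma$ is exceptional. A multiple zero is an equilibrium of (4.3), which $s$ can neither reach nor cross, so there is then no localized solution. At a simple zero the orbit turns back, and $s(Y)$ is determined up to translation. In turn, $S$, $\Delta$ and $Z$ determine $(A,B)$ up to a constant phase $\phi$.

*Existence.* Suppose that the zero $s_*$ is simple. Let $s(Y)$ be the even solution of (4.3) with $s(0)=s_*$. It decays exponentially, since $\Phi\sim4(r^2-\Gamma^2)s^2$ near zero.

Solve (4.1) with $A(0)=B(0)=Z(s_*)^{1/2}$. The reflection symmetry gives $B(Y)=A(-Y)$. The Stokes variables of this solution and the functions $S(s)$, $Z(s)$, $s'$ both solve (4.2). They agree at $Y=0$, because $S(s_*)=2|Z(s_*)|$, and so they agree everywhere. The solution is thus global and localized. The relation $2|A|^2=S+\Delta>0$ and the imaginary part of $A'/A$ give (2.5).

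*Nondegeneracy.* The linearization about this solution tends exponentially to the linearization at the origin, whose unstable subspace has real dimension two. The solutions $(a,b)$ of the linearized equations that decay as $Y\to-\infty$ therefore form a two-dimensional space.

The symmetries supply two such solutions, $(A',B')$ and $(iA,-iB)$. They are independent: the first changes $\Delta(0)$ at the rate $\frac12\,d\Phi/ds\,(s_*)\ne0$, while the second leaves $\Delta$ unchanged. Both satisfy $b(Y)=-a(-Y)$, so no non-zero combination is symmetric. ∎

For $C_r>0$, the function $G$ is real analytic on $[0,\infty)$, and $G'/G\to-C_r$ as $s\to\infty$. It has only finitely many critical points, so there are only finitely many exceptional values. Propositions 3.2 and 4.1 now give Theorem 2.1(a).

The exceptional values are Maxwell points. At such a value, (4.3) describes a front between zero and a uniform standing wave. As $\Gamma$ decreases to it, the envelope develops a plateau whose length grows without bound.

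If $C_i=0$, then $G=\frac12r(e^{-C_rs}+e^{-2C_rs})$ is strictly decreasing and there is no exceptional value. If $|C_i|/C_r$ is large, there is at least one. Indeed, $G'(0)=-\frac32rC_r<0$, while $G(\pi/|C_i|)$ is close to $\pi r/2>r$, so the minimum of $G$ between these points is exceptional.

## 5. Stable oscillons with small group velocity

### 5.1. From the envelope to the PDE

We complete the proof of Theorem 2.2(a). On $\mathcal W_+$ we have $Jh(X)=h(-X)$. The complex-linear extension of $N_1'(p_0)$ from $\mathcal W_+$ to $\mathcal W$ is therefore

$$\mathcal Nh=6N(p_0,Jp_0,h)+3N\big(p_0,p_0,h(-\,\cdot)\big).$$

Put $\mathcal T_0(\Lambda)=K(D,\Lambda)\mathcal N$. This operator is compact, as in Step 3, and depends continuously on $\Lambda$. Spectral stability means that $I-\mathcal T_0(\Lambda)$ is invertible for $\operatorname{Re}\Lambda\ge0$.

Consider the time-$\pi$ map of (1.1), followed by $U\mapsto-U$, on the even or odd functions in $H^1$. This map is smooth [11] and has the oscillon as a fixed point. The fixed point is exponentially stable if the derivative there has spectral radius less than one.

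The derivative at zero is a Fourier multiplier. Its symbol is continuous, tends to zero as $|k|\to\infty$, and by Lemma 3.1 has no eigenvalue of modulus at least one. Its spectral radius is thus less than one.

The derivative at the oscillon differs from it by a compact operator. This follows from Duhamel's formula and parabolic smoothing, because multiplication by a smooth decaying function is compact from $H^1$ to $L^2$. Any spectrum on or outside the unit circle therefore consists of eigenvalues. We write these as $e^{\pi\epsilon^2\Lambda}$ with $\operatorname{Re}\Lambda\ge0$ and $|\operatorname{Im}\Lambda|\le\epsilon^{-2}$.

The corresponding Floquet solution is $e^{\epsilon^2\Lambda t}h$, where $h$ is smooth in $t$ with values in $H^1$. So $h\in\mathcal W$, and

$$h=(L+\epsilon^2\Lambda)^{-1}N'(V)h .$$

Since $N'(V)=O(\epsilon^2)$, Lemma 3.1(ii) confines $\Lambda$ to a bounded set that does not depend on $\epsilon$.

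As $h$ has the parity of $V$, we can write

$$h=e^{ix}h_+(\epsilon x)\pm e^{-ix}h_+(-\epsilon x),$$

where the first term contains the positive wavenumbers. The terms of $\epsilon^{-2}e^{-ix}N'(V)h$ without a rapidly oscillating factor are

$$6N(p,Jp,h_+)\pm3N\big(p,p,h_+(-\,\cdot)\big).$$

This equals $(\mathcal N+O(\epsilon))h_+$ for both parities, since $p=ip_0+O(\epsilon)$ in the odd case. By Lemma 3.1(i),

$$\big(I-\mathcal T_0(\Lambda)-\mathcal T_\epsilon(\Lambda)+O(\epsilon)\big)h_+=0 ,$$

where $\mathcal T_\epsilon(\Lambda)$ is $K(D,\Lambda)$ applied to the terms with rapidly oscillating factors. It obeys the same bounds as $\mathcal T_\epsilon$ in Step 3. That step shows that the operator is invertible for small $\epsilon$, uniformly for bounded $\Lambda$. Hence $h=0$, and the oscillon is stable.

### 5.2. A stable envelope

To prove Theorem 2.2(b), we first set $\alpha=C_r=0$ in (2.2). Then $\zeta(q)=-r+i(\nu_0+2\beta(q-q_0)^2)$. The substitution

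$$A=ae^{i(q_0X+\psi)},\qquad B=be^{i(-q_0X+\psi)}$$

removes the group velocity and gives

$$a_T=-ra+(r+i\eta)\bar b+i\left(\nu_0a-2\beta a_{XX}-|C_i|(|a|^2+2|b|^2)a\right),$$

together with the same equation with $a$ and $b$ exchanged. These are solved by $a=b=\varphi$, where $\varphi$ is the real sech profile in (2.6).

Symmetric perturbations have the form

$$a=\varphi+(u+iw)+(\tilde u+i\tilde w),\qquad b=\varphi+(u+iw)-(\tilde u+i\tilde w),$$

with $u,w$ even and $\tilde u,\tilde w$ odd. Rescale $X$ so that $\varphi\propto\operatorname{sech}X$, and measure $\Lambda$ and $r$ in units of $\nu_0+\eta$. Put $m=2\eta/(\nu_0+\eta)\le\frac1{16}$ and

$$H_+=-\partial_X^2+1-6\operatorname{sech}^2X,\quad H_-=-\partial_X^2+1-2\operatorname{sech}^2X,\quad H_0=H_--m+\tfrac43\operatorname{sech}^2X.$$

The eigenvalue problem splits into

$$\Lambda u=-(H_--m)w,\qquad(\Lambda+2r)w=H_+u, \tag{5.1}$$

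$$\Lambda\tilde w=H_0\tilde u,\qquad(\Lambda+2r)\tilde u=-H_-\tilde w. \tag{5.2}$$

It suffices to show that $\Theta=-\Lambda(\Lambda+2r)$ is real and positive for every eigenvalue, since this forces $\operatorname{Re}\Lambda<0$.

We use the standard spectra of these operators. Both $H_\pm$ have continuous spectrum $[1,\infty)$. The only eigenvalue of $H_-$ is $0$, with normalized eigenfunction $\varphi_0=2^{-1/2}\operatorname{sech}X$. The only eigenvalue of $H_+$ with an even eigenfunction is $-3$.

On odd functions, $H_-\ge1$ and $H_0\ge1-m$. System (5.2) gives $H_-\tilde w=\Theta H_0^{-1}\tilde w$, so $\Theta>0$.

System (5.1) is the stability problem for the Schrödinger soliton of [4]. It gives

$$(H_--m)w=\Theta H_+^{-1}w$$

on even functions. We treat this pencil by a cruder version of the estimate of Hu and Shen [12]. The identity $H_+(\varphi_0+X\varphi_0')=-2\varphi_0$ yields $(H_+^{-1}\varphi_0,\varphi_0)=-\frac14$. Since $-\frac13\le H_+^{-1}\le1$, we have

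$$H_+^{-2}\le\tfrac23H_+^{-1}+\tfrac13,\qquad\text{and so}\qquad\|H_+^{-1}\varphi_0\|^2\le\tfrac16 .$$

The component of $H_+^{-1}\varphi_0$ orthogonal to $\varphi_0$ thus has squared norm at most $\frac16-\frac1{16}=\frac5{48}$.

Let $\mathcal B=H_--m-\frac12H_+^{-1}$. For even $w=w_0\varphi_0+w_\perp$ with $w_\perp$ orthogonal to $\varphi_0$,

$$(\mathcal Bw,w)\ge\left(\tfrac18-m\right)|w_0|^2-\sqrt{\tfrac5{48}}\,|w_0|\,\|w_\perp\|+\left(\tfrac12-m\right)\|w_\perp\|^2 .$$

This is positive definite, because $4(\frac18-m)(\frac12-m)\ge\frac7{64}>\frac5{48}$. For an eigenfunction we have $(\Theta-\frac12)(H_+^{-1}w,w)=(\mathcal Bw,w)>0$, so $\Theta$ is real.

Suppose that $\Theta\le0$, and consider the quadratic form of

$$H_--m-\Theta H_+^{-1}=\mathcal B+\left(\tfrac12-\Theta\right)H_+^{-1}.$$

It is positive on the orthogonal complement of the ground state of $H_+$, which has codimension one. At $\varphi_0$ it equals $-m+\Theta/4<0$. Since $w$ lies in its kernel, the form is non-positive on the plane spanned by $w$ and $\varphi_0$. This plane meets the complement non-trivially, a contradiction. Hence $\Theta>0$.

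We now return to the original units and let $\alpha<0$ and $C_r$ be small. The multiplier $K(q,\Lambda)$ changes by $O(|\alpha|)$, uniformly in $q$ and for bounded $\Lambda$. The implicit function theorem in $\mathcal W_+$ continues the solution and gives (2.6). Moreover, $I-\mathcal T_0(\Lambda)$ remains invertible on any fixed bounded part of $\operatorname{Re}\Lambda\ge0$.

Large $\Lambda$ must be excluded uniformly in $\alpha$. Both $|\Lambda-\zeta|$ and $|\Lambda-\bar\zeta|$ are at least $r$, and their sum is at least $2|\Lambda|$. For large $|\Lambda|$ their product exceeds $2\Gamma^2$, so

$$\|K(q,\Lambda)\|\le c\left(|\Lambda-\zeta(q)|^{-1}+|\Lambda-\overline{\zeta(q)}|^{-1}\right).$$

The right side is bounded. Because $\zeta_r\le-r$ and $\zeta_i$ is quadratic in $q$, its $L^2$ norm in $q$ tends to zero as $|\Lambda|\to\infty$, uniformly in $\alpha\le0$.

The coefficients of $\mathcal N$ are fixed Schwartz functions, up to errors $O(|\alpha|+|C_r|)$ in $\mathcal W$. The Cauchy–Schwarz and Young inequalities give

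$$\|\mathcal T_0(\Lambda)\|\le c\|K(\cdot,\Lambda)\|_{L^2}+O(|\alpha|+|C_r|)<1$$

for large $|\Lambda|$. This completes the proof of Theorem 2.2.

## 6. Reduction to the real Ginzburg–Landau equation

To prove Theorem 2.3, we apply Proposition 3.2 with $F=F_c-\epsilon^2$, $k_0=k_c$ and $\ell=\epsilon$.

At $(k_c,F_c)$, the function $e^{2\sigma_rt}\overline{f(-t)}$ is a second solution of (2.7). Its multiplier over time $\pi$ is $-e^{2\pi\sigma_r}\neq-1$, so it is independent of $f$ over the reals. Therefore $\operatorname{Im}(f(0)^2)\ne0$, and the kernel of $L(k_c)$ is spanned by $\mathbf f=(f,\bar f)$.

For any function $h(t)$, equation (2.7) implies

$$\frac{d}{dt}\operatorname{Im}\big(f(-t)h\big)=\operatorname{Im}\Big(f(-t)\big(h_t-\sigma h-iF_c\cos(2t)\operatorname{Re}h\big)\Big).$$

In particular, $\operatorname{Im}(f(-t)f(t))$ is constant. It follows that the functional

$$\mathcal P(h,\bar h)=\frac{\langle\operatorname{Im}(f(-t)h(t))\rangle}{\operatorname{Im}(f(0)^2)},$$

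extended complex-linearly to $\mathcal Y$, annihilates the range of $L(k_c)$. It also satisfies $\mathcal P\mathbf f=1$ and $\mathcal PN(\mathbf f)=g$.

The operator $L(k)$ has compact resolvent, so zero is an isolated simple eigenvalue of $L(k_c)$, with spectral projection $\Pi_c=\mathbf f\mathcal P$. This eigenvalue continues analytically as $-\lambda(k,F)$. For $k=k_c+\epsilon q$ near $k_c$,

$$-\lambda=\epsilon^2\left(\lambda_F+\tfrac12|\lambda_{kk}|q^2\right)+O\big(\epsilon^3(1+|q|)^3\big),$$

and the spectral projection is $\Pi_c+O(\epsilon(1+|q|))$. The rest of the inverse is bounded. Hence

$$\epsilon^2L(k)^{-1}=\frac{\Pi_c}{\lambda_F+\frac12|\lambda_{kk}|q^2}+O(\epsilon).$$

For $k\ge0$ away from $k_c$, the inverse is uniformly bounded and both sides are $O(\epsilon)$. This verifies assumption 1.

With $p=P(X)\mathbf f$, the limiting equation is the steady real Ginzburg–Landau equation

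$$\tfrac12|\lambda_{kk}|P_{XX}-\lambda_FP+3g|P|^2P=0 .$$

For $g>0$ it has the solution

$$P=\sqrt{2\lambda_F/(3g)}\,\operatorname{sech}\left(\sqrt{2\lambda_F/|\lambda_{kk}|}\,X\right).$$

Perturbations in $\mathcal W_+$ have even real part and odd imaginary part. After scaling, the linearization acts on these parts as $H_+$ and $H_-$, respectively. Neither has a kernel with that parity. Assumption 2 therefore holds, and (2.8) follows.

Theorem 2.3 contains the formula of [2] as a limit. In Case II, suppose that $|\zeta(q)|$ attains its minimum at a single point, non-degenerately. The proof of Lemma 3.1 shows that $L(1+\epsilon q)$ is invertible for large $|q|$. For bounded $q$, it reduces the equation for $\lambda=\epsilon^2\Lambda$ to the analytic equation

$$(\Lambda-\zeta)(\Lambda-\bar\zeta)=\Gamma^2+O(\epsilon).$$

By the implicit function theorem, the assumptions on the neutral curve hold for small $\epsilon$. At the critical point we have $f=a\,e^{it}+O(\epsilon)$ with $a^2=-i\bar\zeta/\Gamma_c$, so $g=C_r+C_i\zeta_i/\zeta_r+O(\epsilon)$. To leading order, (2.8) is then the sech approximation of [2].

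## 7. Discussion

We have proved that the model PDE (1.1) has oscillons with non-zero wavenumber, and that they occur in even and odd pairs. With weak damping and order-one group velocity, the sign of $C_r$ decides whether they exist below onset. For $C_r>0$ the envelopes are known by quadrature throughout $0<\Gamma<|\rho|$. For $C_r<0$, the choice made in [2], the oscillons found there have no counterpart below onset. The small group velocity in that paper is thus essential to them.

It was suggested in [2] that order-one group velocity be treated with the averaged equations of [15]. Those equations concern modulations on the length $\epsilon^{-1}$. The oscillons of Theorem 2.1 have length $\epsilon^{-2}$, and on this scale the two waves interact locally.

The integrability does not depend on the particular cubic coefficients of the model. If the cubic terms are $(C_1|A|^2+C_2|B|^2)A$ and $(C_2|A|^2+C_1|B|^2)B$, the first two equations of (4.2) become

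$$S'=2\Delta\big(r-S\operatorname{Re}C_1\big),\qquad Z'=\Delta\big((C_2-C_1)Z+i\Gamma\big).$$

The same quadrature therefore applies to first-order amplitude equations of this form for other parametrically driven waves.

Several questions remain open. We have not determined the stability of the oscillons in Theorems 2.1 and 2.3. Theorem 2.2 does not cover perturbations of the opposite parity. These include a shift of the carrier wave under the envelope, which is neutral in (2.2) and probably requires exponential asymptotics [8]. At the parameter values computed in [2], away from onset, the spectral hypothesis of Theorem 2.2(a) still has to be checked. Finally, our results are one-dimensional, and they do not describe the snaking that one expects near the exceptional values of $\Gamma$.

## References

1. A. S. Alnahdi, *Oscillons: localized patterns in a periodically forced system*, PhD thesis, University of Leeds, 2015.
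2. A. S. Alnahdi, J. Niesen and A. M. Rucklidge, *Localized patterns in periodically forced systems: II. Patterns with nonzero wavenumber*, SIAM J. Appl. Dyn. Syst. 17 (2018), 1478–1502.
3. A. S. Alnahdi, J. Niesen, A. M. Rucklidge and T. Wagenknecht, SIAM J. Appl. Dyn. Syst. 13 (2014), 1311–1327.
4. I. V. Barashenkov, M. M. Bogdan and V. I. Korobov, Europhys. Lett. 15 (1991), 113.
5. J. J. Bramburger, D. J. Hill and D. J. B. Lloyd, *Localized patterns*, arXiv:2404.14987.
6. Y. Bromberg, M. C. Cross and R. Lifshitz, *Response of discrete nonlinear systems with many degrees of freedom*, arXiv:cond-mat/0411008.
7. J. Burke, A. Yochelis and E. Knobloch, SIAM J. Appl. Dyn. Syst. 7 (2008), 651.
8. S. J. Chapman and G. Kozyreff, Physica D 238 (2009), 319.
9. R. P. Coyle, *Localised states in the Zhang–Viñals equations*, PhD thesis, University of Leeds, 2023.
10. A. B. Ezerskii, M. I. Rabinovich, V. P. Reutov and I. M. Starobinets, Sov. Phys. JETP 64 (1986), 1228.
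11. D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.
12. X. Hu and H. Shen, *Hamiltonian instability bounds and spectral stability in the parametrically driven nonlinear Schrödinger equation*, arXiv:2612.29027.
13. G. Iooss and M.-C. Pérouème, J. Differential Equations 102 (1993), 62.
14. O. Lioubashevski, Y. Hamiel, A. Agnon, Z. Reches and J. Fineberg, Phys. Rev. Lett. 83 (1999), 3190.
15. C. Martel, E. Knobloch and J. M. Vega, Physica D 137 (2000), 94.
16. C. Martel, J. M. Vega and E. Knobloch, Physica D 174 (2003), 198.
17. K. McQuighan and B. Sandstede, Nonlinearity 27 (2014), 3073.
18. K. McQuighan and B. Sandstede, *Oscillons near Hopf bifurcations of planar reaction diffusion equations*, AMS meeting abstract 1108-37-181, 2015.
19. J. W. Miles, J. Fluid Mech. 148 (1984), 451.
20. D. Pelinovsky and G. Schneider, *Justification of the coupled-mode approximation for a nonlinear elliptic problem with a periodic potential*, arXiv:0704.2121.
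21. H. Riecke, Europhys. Lett. 11 (1990), 213.
22. A. M. Rucklidge and M. Silber, SIAM J. Appl. Dyn. Syst. 8 (2009), 298–347.
23. P. B. Umbanhowar, F. Melo and H. L. Swinney, Nature 382 (1996), 793.
24. H. Xu, P. G. Kevrekidis and A. Saxena, *Generalized dimers and their Stokes-variable dynamics*, arXiv:1404.4382.
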